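\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\M{{\mathcal M}}
\def\cc{{\mathfrak c}}

\begin{document}

\title{Spatial models of near-actions and strong measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every measure preserving near-action on a standard
Borel probability space has a pointwise implementation if and only if the
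infinite symmetric group is the union of a chain of subgroups of strong
measure zero. We also show that under the continuum hypothesis the
implementation can use Borel automorphisms of bounded Borel rank.
\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} Fix a non-atomic standard Borel probability space $(X,\mu)$. We
write $\Aut(X,\mu)$ for the Polish group of measure preserving Borel
bijections of $X$ modulo equality almost everywhere, and $\Aut^*(X,\mu)$
for its measure class preserving counterpart. A {\it near-action} of a
group $G$ is a homomorphism $\eta$ from $G$ into one of these groups. A
{\it spatial model} of $\eta$ is an action of $G$ on the set $X$ in which
each $g$ acts by a map equal to $\eta(g)$ almost everywhere. These maps are
then Lebesgue measurable. No topology on $G$ is involved.

A spatial model for the inclusion of a subgroup $H\leq\Aut^*(X,\mu)$ is
called a {\it lifting} of $H$, and a {\it Borel lifting} if each element
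acts by a Borel map. Thus all measure preserving near-actions have spatial
models exactly when $\Aut(X,\mu)$ has a lifting.

T\"ornquist \cite{tornquist} proved that $\Aut(X,\mu)$ has a Borel lifting
under the Continuum Hypothesis (CH), and a lifting under Martin's Axiom. He
asked whether such hypotheses are needed. We consider the sharper question:

\begin{question}
What exactly must be assumed for every near-action to have a spatial model?
\end{question}

A subset $A$ of a Polish group has {\it strong measure zero} if for every
sequence of reals $\varepsilon_n>0$ it can be covered by sets $A_n$ of
diameter less than $\varepsilon_n$. Diameters are taken in a compatible
left-invariant metric, the choice of which does not matter; see \cite{hz}.
A function $e$ {\it guesses} a function $f$ if $e(n)=f(n)$ for infinitely
many $n$. A set of functions is {\it guessable} if a single $e$ guesses all
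its members. A {\it chain} is a family linearly ordered by inclusion. Our
answer is the following theorem of ZFC.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}[\rm (1)]
\item Every measure preserving near-action on $(X,\mu)$ has a spatial model.
\item Every measure class preserving near-action on $(X,\mu)$ has a spatial
model.
\item $\Aut(X,\mu)$ is the union of a chain of subgroups of strong measure
zero.
\item The group $S_\infty$ of all permutations of $\omega$ is the union of
a chain of subgroups of strong measure zero.
\item Every Polish group is the union of a chain of subgroups of strong
measure zero.
\item The monoid $\omega^\omega$, under composition, is the union of a
chain of guessable submonoids.
\end{enumerate}
\end{theorem}

\bigskip

{\bf (B)} The proof from Martin's Axiom in \cite{tornquist} rests on the
additivity of Lebesgue measure. Theorem \ref{main} shows that the problem
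is in fact governed by Baire category. Let $\cc=2^{\aleph_0}$, let
$\cov(\M)$ be the least number of meagre sets that cover $\R$, and let
$\non(\M)$ be the least size of a non-meagre set of reals.

\begin{corollary}\label{cor}
\begin{enumerate}[\rm (a)]
\item Every near-action of a group of cardinality at most $\cov(\M)$ has a
spatial model. In particular, $\Aut(X,\mu)$ has a lifting if $\cov(\M)=\cc$.
\item If $\Aut(X,\mu)$ has a lifting, then $\non(\M)\leq\cov(\M)$ and the
Borel Conjecture is false.
\item There are two models of $\cc=\aleph_2$, in both of which all the
invariants in Cicho\'n's diagram equal $\aleph_1$, such that $\Aut(X,\mu)$
has a lifting in one and not in the other.
\end{enumerate}
\end{corollary}

If $\aleph_2$ random reals are added to a model of CH, then
$\cov(\M)<\non(\M)$, so there is no lifting, Borel or otherwise. Hence
Theorem \ref{main} settles Problems 4.1 and 4.7 of \cite{tornquist}, and
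the part of Problem 4.6 on random reals. (We use the numbering of the arXiv
version.) Part (c) shows that the conditions of Theorem \ref{main} cannot
be replaced by a statement about the values in Cicho\'n's diagram.

\bigskip

{\bf (C)} For Borel liftings Theorem \ref{main} gives a necessary condition
only. In the other direction we strengthen the main theorem of
\cite{tornquist} and answer its Problem 4.5. Give $X$ a compatible Polish
topology.

\begin{theorem}\label{bounded}
Let $H\leq\Aut^*(X,\mu)$ have cardinality at most $\aleph_1$. Then there
are an ordinal $\xi<\omega_1$ and a lifting of $H$ in which every element
acts by a $\mathbf\Sigma^0_\xi$-measurable map. In particular, under CH the
group $\Aut(X,\mu)$ has a Borel lifting of bounded rank.
\end{theorem}

\bigskip

{\bf (D)} Most work on spatial models asks for a jointly Borel action of a
Polish group. Such models exist for locally compact groups (Mackey
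\cite{mackey}) and for isometry groups of locally compact separable metric
spaces (Kwiatkowska and Solecki \cite{ks}). They do not exist for
non-trivial measure preserving near-actions of L\'evy groups (Glasner,
Tsirelson and Weiss \cite{gtw}), and Avraham-Re'em and Peterzil \cite{ap}
recently extended this to measure class preserving near-actions of most of
the standard L\'evy groups. These obstructions use the measurability of the
action in the group variable, which we do not have. As for the measure
algebra, it has a Lebesgue measurable lifting in ZFC (von Neumann
\cite{vn}), while it consistently has no Borel lifting (Shelah
\cite{shelah}).

Several ideas in our proofs come from elsewhere. The link between category
and the covering of closed null sets by one null set is due to
Bartoszy\'nski and Shelah \cite{bs}; see also Pawlikowski
\cite{pawlikowski}. Lemma \ref{glue} is a form of the usual globalization
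of a partial action \cite{kl}. In \S\ref{converse} we use commutators to
compute with registers of unknown content, as do Ben-Or and Cleve
\cite{bc}. The proof of Lemma \ref{decode} reads off a short list of
candidates from large Fourier coefficients, in the manner of H\aa stad
\cite{hastad}, and then uses Bartoszy\'nski's method \cite{bartoszynski} of
turning lists into one guess. Chains of subgroups covering $S_\infty$ have
been studied since \cite{mn}, and chains of submonoids of $\omega^\omega$
appear in this connection in \cite{brz}. The charts of \S4 are a variant of
the codes behind T\"ornquist's master actions.

\bigskip

{\bf (E)} Theorem \ref{main} is proved in \S2, Corollary \ref{cor} in \S3
and Theorem \ref{bounded} in \S4. We end with some open problems in \S5.

\section{Proof of the main theorem}

We first show that (3)--(6) are equivalent, and then prove
(6)$\Rightarrow$(2) and (1)$\Rightarrow$(6). The implication
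(2)$\Rightarrow$(1) is trivial. All non-atomic standard Borel probability
spaces are isomorphic \cite[17.41]{kechris}, so we may choose $(X,\mu)$
anew in each part.

\subsection{Chains}

In (6) we can replace $\omega$ by any countably infinite set $\Omega$. For
$M\subseteq\Omega^\Omega$ and $\tau:\omega\to\Omega$, let
$M\tau=\{u\circ\tau:u\in M\}$.

\begin{lemma}\label{chain}
Let $\mathcal C$ be a chain of guessable submonoids with union
$\Omega^\Omega$. Then every countable subset of $\Omega^\Omega$ is
contained in a member of $\mathcal C$, and $M\tau$ is guessable for all
$M\in\mathcal C$ and $\tau:\omega\to\Omega$.
\end{lemma}

\begin{proof}
We may take $\Omega=\omega$. Let $M_n\in\mathcal C$ be guessed by $e_n$.
Choose $f$ eventually different from every $e_n$. A member of $\mathcal C$
containing $f$ is contained in no $M_n$, so it contains them all. This
gives the first claim. For the second, a member of $\mathcal C$ containing
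$M\cup\{\tau\}$ contains $M\tau$.
\end{proof}

\begin{lemma}
Conditions {\rm (3)--(6)} of Theorem \ref{main} are equivalent.
\end{lemma}

\begin{proof}
Clearly (5) implies (3). Also (3) implies (4), since permuting the
coordinates of $2^\omega$ embeds $S_\infty$ as a topological subgroup of
$\Aut(X,\mu)$.

(4)$\Rightarrow$(6). Let $\Omega$ be the set of non-empty finite sequences
from $\omega$, and identify $S_\infty$ with $\Sym(\Omega)$. For
$f\in\omega^\omega$ and $i\in\{0,1\}$, let $\pi_{f,i}$ be the involution
that exchanges
$$
(s_1,\dots,s_n)\quad\text{and}\quad(s_1,\dots,s_n,f(s_n))
$$
whenever $n\equiv i\pmod 2$, and fixes all other sequences. For $H\leq
\Sym(\Omega)$ let $M_H$ be the monoid generated by those $f$ with
$\pi_{f,0},\pi_{f,1}\in H$. For each $u\in M_H$ there is $\pi\in H$ such
that, for all $k$, the image under $\pi$ of the one-term sequence $(k)$
ends in $u(k)$.

Suppose $H$ has strong measure zero. Split $\omega$ into infinitely many
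infinite sets and apply the definition on each. We get sets
$A_k\subseteq\Sym(\Omega)$ such that all members of $A_k$ agree at $(k)$,
and each $\pi\in H$ lies in infinitely many $A_k$. Let $e(k)$ be the last
entry of the common value at $(k)$. Then $e$ guesses every member of $M_H$.
So $H\mapsto M_H$ turns a chain as in (4) into a chain as in (6).

(6)$\Rightarrow$(5). Let $K$ be a Polish group with a compatible
left-invariant metric $d$, let $D\ni1$ be countable and dense in $K$, and
let $\Omega=D\times\omega$. For $g\in K$ choose $\sigma_g\in\Omega^\Omega$
with $\sigma_g(a,n)=(a',n)$, where $d(a',ga)<2^{-n}$. By left invariance,
$$
\sigma_{g_m}\cdots\sigma_{g_1}(1,n)=(a,n)\quad\text{with}\quad
d(a,g_m\cdots g_1)\leq m2^{-n}.
$$
Let $\mathcal C$ be as in Lemma \ref{chain}. For $M\in\mathcal C$ let $K_M$
be the subgroup generated by those $g$ with $\sigma_g,\sigma_{g^{-1}}\in
M$. These subgroups form a chain with union $K$. Given $(\varepsilon_n)$,
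choose $t_n$ with $n2^{-t_n}<\varepsilon_n/2$ and put $\tau(n)=(1,t_n)$.
Let $e$ guess all members of $M\tau$, and let $a_n$ be the first coordinate
of $e(n)$. Then the closed balls of radius $n2^{-t_n}$ about the points
$a_n$ cover $K_M$. So $K_M$ has strong measure zero.
\end{proof}

\subsection{From a chain to a spatial model}\label{direct}

The first lemma reduces the construction of an action to a condition on
finite paths.

\begin{lemma}[``Gluing'']\label{glue}
Let $H$ be a group with $|H|\leq\cc$, and let $N\subseteq X$ be sets of
cardinality $\cc$. Suppose we are given a set of arrows $x\xrightarrow{g}x'$,
with $x,x'\in X$ and $g\in H$, such that
\begin{enumerate}[\rm (i)]
\item if $x\xrightarrow{g}x'$ then $x'\xrightarrow{g^{-1}}x$;
\item if $x_0\xrightarrow{g_1}x_1\xrightarrow{g_2}\cdots
\xrightarrow{g_n}x_n$ and $g_n\cdots g_1=1$, then $x_n=x_0$.
\end{enumerate}
Then $H$ acts on $X$ in such a way that $g\cdot x=x'$ whenever
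$x\xrightarrow{g}x'$ and $x,x'\notin N$.
\end{lemma}

\begin{proof}
Let $Y$ be the quotient of $H\times X$ by the equivalence relation
generated by $(kg,x)\sim(k,x')$, for $k\in H$ and $x\xrightarrow{g}x'$.
Then $H$ acts on $Y$ by left multiplication in the first coordinate, and
$g\cdot[1,x]=[1,x']$ for every arrow. By (i) and (ii), the map
$x\mapsto[1,x]$ is injective. The set $Y\setminus\{[1,x]:x\notin N\}$
therefore has cardinality $\cc$, so there is a bijection $Y\to X$ sending
$[1,x]$ to $x$ for all $x\notin N$. Transfer the action along it.
\end{proof}

For the rest of \S\ref{direct} let $X=2^\omega$ with the usual measure. A
{\it piece} of $g\in\Aut^*(X,\mu)$ is a homeomorphism $p$ between compact
subsets of $X$ such that $p=g$ almost everywhere on $\dom p$ and, for some
constant $L$,
$$
L^{-1}\mu(B)\leq\mu(p(B))\leq L\mu(B)\qquad\text{for all Borel }
B\subseteq\dom p.
$$
Inverses and compositions of pieces are pieces of the corresponding
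inverses and products. For clopen $V$, the identity map $\id_V$ of $V$ is a
piece of $1$. By the theorems of Lusin and Radon--Nikodym, we can fix for
each $g$ a countable set $\mathcal P_g$ of pieces of $g$ whose domains
cover almost all of $X$. Enlarging these sets, we arrange that $\mathcal
P_{g^{-1}}=\{p^{-1}:p\in\mathcal P_g\}$.

Let $\Omega$ be the countable set of pairs $(W,k)$ with $W\subseteq X$
clopen and $k\in\omega$, and let $\tau(k)=(X,k)$. For each piece $p$ choose
$\sigma_p\in\Omega^\Omega$ such that $\sigma_p(W,k)=(W',k)$, where
$$
p^{-1}(W)\subseteq W'\quad\text{and}\quad
\mu(W'\setminus p^{-1}(W))<2^{-k}.
$$
This is possible because $p^{-1}(W)$ is compact.

\begin{lemma}\label{cover}
Let $M\subseteq\Omega^\Omega$ be a submonoid such that $M\tau$ is
guessable. There is a null set $N_M$ with the following property. If
$p_1,\dots,p_m$ are pieces with $\sigma_{p_1},\dots,\sigma_{p_m}\in M$, and
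$\dom(p_m\cdots p_1)$ is null, then $\dom(p_m\cdots p_1)\subseteq N_M$.
\end{lemma}

\begin{proof}
Let $e$ guess all members of $M\tau$, and let $W_k$ be the first coordinate
of $e(k)$. Let $N_M$ be the set of points that lie in $W_k$ for infinitely
many $k$ with $\mu(W_k)\leq k2^{-k}$. It is null by the Borel--Cantelli
lemma.

Put $Z=\dom(p_m\cdots p_1)=p_1^{-1}\cdots p_m^{-1}(X)$ and write
$\sigma_{p_1}\cdots\sigma_{p_m}(X,k)=(U_k,k)$. Each $p_i^{-1}$ expands
measure by a bounded factor. So, by induction on $m$, we have $Z\subseteq
U_k$ and $\mu(U_k\setminus Z)\leq C2^{-k}$ with $C$ independent of $k$. If
$Z$ is null, then $\mu(U_k)\leq k2^{-k}$ for all large $k$. Since $U_k=W_k$
infinitely often, $Z\subseteq N_M$.
\end{proof}

\begin{lemma}\label{lift}
Let $H\leq\Aut^*(X,\mu)$. Suppose $\mathcal C$ is a chain of submonoids of
$\Omega^\Omega$ such that
\begin{enumerate}[\rm (i)]
\item for each $M\in\mathcal C$, the set $M\tau$ is guessable and
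$\sigma_{\id_V}\in M$ for all clopen $V$;
\item $\sigma_p\in\bigcup\mathcal C$ whenever $g\in H$ and
$p\in\mathcal P_g$.
\end{enumerate}
Then $H$ has a lifting.
\end{lemma}

\begin{proof}
For each $p$ as in (ii) choose $M(p)=M(p^{-1})\in\mathcal C$ containing
$\sigma_p$ and $\sigma_{p^{-1}}$. Draw an arrow $x\xrightarrow{g}p(x)$
whenever $g\in H$, $p\in\mathcal P_g$, $x\in\dom p$, and neither $x$ nor
$p(x)$ is in $N_{M(p)}$. Condition (i) of Lemma \ref{glue} is clear.

To check the other condition, consider a path $x_0,\dots,x_n$ given by
pieces $p_i\in\mathcal P_{g_i}$, where $g_n\cdots g_1=1$. Suppose $x_n\neq
x_0$, and choose a clopen $V$ with $x_0\in V$ and $x_n\notin V$. Since
$p_n\cdots p_1$ is a piece of $1$, the domain of
$$
w=\id_{X\setminus V}\,p_n\cdots p_1\,\id_V
$$
is null. It contains $x_0$. Choose $i$ so that $M(p_i)$ is the largest of
the monoids $M(p_1),\dots,M(p_n)$. The domain of $wp_1^{-1}\cdots
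p_{i-1}^{-1}$ is null and contains $x_{i-1}$. Every factor $q$ of this
composition has $\sigma_q\in M(p_i)$, so $x_{i-1}\in N_{M(p_i)}$ by Lemma
\ref{cover}. This contradicts the definition of the $i$th arrow.

Now apply Lemma \ref{glue} with $N$ a null set of cardinality $\cc$. For
each $g\in H$, almost every $x$ is the source of an arrow
$x\xrightarrow{g}p(x)$ with $x,p(x)\notin N$. So the resulting action is a
lifting.
\end{proof}

\begin{proof}[Proof of {\rm (6)$\Rightarrow$(2)}]
Take a chain as in Lemma \ref{chain}, and discard the members that do not
contain all the $\sigma_{\id_V}$. By Lemmas \ref{chain} and \ref{lift},
$\Aut^*(X,\mu)$ has a lifting. Composing it with a near-action gives a
spatial model.
\end{proof}

\subsection{From a spatial model to a chain}\label{converse}

Assume (1). We shall attach to each $f\in\omega^\omega$ countably many
transformations, and a null set $N_f$ outside which the lifting agrees with
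all of them. For a composition $u$ of functions $f_1,\dots,f_n$, a relation
among these transformations will force some $N_{f_i}$ to be large in a
compact null subgroup whose position encodes $u$. We then recover
infinitely many values of $u$ from $N_{f_i}$ alone.

\medskip

{\it The space.} For $k\in\omega$ put
$$
Q_k=\F_2^{k+2},\qquad q_k=|Q_0|\cdots|Q_k|,\qquad w_k=4^kq_k^2.
$$
Let $\ell_0=0$ and $\ell_k=\ell_{k-1}+kw_k$. Let $T_k$ be the countable set
of matrices $s:k\times\ell_k\to\omega$, so that $T_0=\{\emptyset\}$, and
let $T$ be the disjoint union of the $T_k$. For $s\in T_{k+1}$, let $s^-\in
T_k$ be its restriction to $k\times\ell_k$. A sequence
$u=(u_i)_{i\in\omega}$ in $\omega^\omega$ determines matrices $u[k]\in T_k$
by $u[k](i,j)=u_i(j)$. Note that $u[k+1]^-=u[k]$. We write $\iota$ for the
sequence all of whose terms are the identity function.

Let $X$ be the compact group of all points $(x,y,z,b)$ with the following
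coordinates:
\begin{align*}
&x_s\in Q_k &&(k\in\omega,\ s\in T_k),\\
&y_k\in Q_k &&(k\in\omega),\\
&z^0_s,\,z^1_s,\,z^2_s\in Q_k &&(k\in\omega,\ s\in T_{k+1}),\\
&b_1,\,b_2,\,b_3\in\F_2.
\end{align*}
Let $\mu$ be its Haar measure. Given $u$ and a continuous homomorphism
$\lambda=(\lambda_k)$ from the group of $z$-coordinates to $\prod_kQ_k$,
define the closed $\mu$-null subgroup
\begin{equation}\label{sub}
X_{u,\lambda}=\{(x,y,z,b): y_k=x_{u[k]}+\lambda_k(z)\text{ for all }k\}.
\end{equation}
Its Haar measure $\nu_{u,\lambda}$ is the measure under which $(x,z,b)$ is
uniformly distributed and $y$ is given by these equations.

\begin{lemma}[``Decoding'']\label{decode}
For every $\mu$-null Borel set $N\subseteq X$ there is $e\in\omega^\omega$
such that, for all $u$ and $\lambda$ with $\nu_{u,\lambda}(N)>0$, the
function $e$ guesses every $u_i$.
\end{lemma}

\begin{proof}
Choose open sets $O_m\supseteq N$ with $\mu(O_m)\leq4^{-m}$, and let
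$\phi=\sum_{m\geq1}1_{O_m}$. Then $\|\phi\|_{L^2(\mu)}\leq1$. For a
character $\gamma:X\to\{\pm1\}$ write $\hat\phi(\gamma)=\int\phi\gamma\,d\mu$.
Let $\Sigma_k$ be the set of $s\in T_k$ for which there is a character
$\gamma$ such that
\begin{itemize}
\item $|\hat\phi(\gamma)|\geq2^{-k}/q_k$, and
\item $\gamma$ depends on $x_s$, but on no $x_t$ with
$t\in T_k\setminus\{s\}$.
\end{itemize}
By Bessel's inequality, $|\Sigma_k|\leq w_k$. So the matrices in $\Sigma_k$
have at most $kw_k$ rows in all. For $k\geq1$, assign to each of these rows
its own point of the interval $[\ell_{k-1},\ell_k)$, and let $e$ agree with
the row at that point. Elsewhere let $e$ be $0$. It suffices to show that
$u[k]\in\Sigma_k$ for infinitely many $k$ whenever $\nu=\nu_{u,\lambda}$
satisfies $\nu(N)>0$.

Let $\nu^k$ be the Haar measure of the clopen subgroup defined by the
equations in \eqref{sub} for $y_0,\dots,y_k$. Every clopen set has the same
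measure under $\nu^k$ as under $\nu$ once $k$ is large. Hence
$\liminf_k\nu^k(O_m)\geq\nu(O_m)\geq\nu(N)$ for each $m$, and so
$\int\phi\,d\nu^k\to\infty$.

The density of $\nu^k$ with respect to $\mu$ is
$\sum_{\gamma\in\Gamma_k}\gamma$, where $\Gamma_k$ consists of the $q_k$
characters
$$
\gamma=\prod_{j\leq k}\chi_j\bigl(y_j+x_{u[j]}+\lambda_j(z)\bigr),
\qquad\chi_j\text{ a character of }Q_j.
$$
Thus $\sum_{\gamma\in\Gamma_k}\hat\phi(\gamma)\to\infty$. It follows that
for infinitely many $k$ some $\gamma\in\Gamma_k\setminus\Gamma_{k-1}$ has
$|\hat\phi(\gamma)|\geq2^{-k}/q_k$. For such a $\gamma$ the factor $\chi_k$
is non-trivial, so $\gamma$ witnesses that $u[k]\in\Sigma_k$.
\end{proof}

{\it The transformations.} A {\it shear} is a map of $X$ that adds to one
block of coordinates a Borel function of the remaining coordinates. Since
$X$ has exponent $2$, every shear is a $\mu$-preserving involution. We use
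the following rule, which is checked by composing the four maps. Let
$\alpha$ and $\beta$ be disjoint blocks. Suppose $U$ adds $\theta$ to
$\beta$, and $V$ adds $\Lambda(\beta)$ to $\alpha$, where $\Lambda$ is
additive. Both $\theta$ and $\Lambda$ may depend on the coordinates outside
$\alpha$ and $\beta$. Then
\begin{equation}\label{comm}
(UV)^2=(VU)^2\text{ is the shear that adds }\Lambda(\theta)\text{ to }\alpha.
\end{equation}

Put
$$
A=\{y_k\neq0\text{ for all }k\},\qquad C=\{y_0=x_\emptyset\}.
$$
Let $a\in\{0,1\}$, let $r\neq r'$ be in $\{0,1,2\}$, and let $\psi:T\to T$
map each $T_k$ into itself. We define shears by listing the coordinates
that they change. Congruences are modulo $2$.
\begin{align*}
R^{r,r'}_\psi:&\quad z^r_s\mapsto z^r_s+z^{r'}_{\psi(s)}
  &&(s\in T\setminus T_0),\\
P_a:&\quad y_k\mapsto y_k+z^0_{\iota[k+1]} &&(k\equiv a),\\
L_a:&\quad z^1_s\mapsto z^1_s+x_{s^-}\,1_{\{y_{k+1}\neq x_s\}}
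  &&(k\equiv a,\ s\in T_{k+1}),\\
J_1:&\quad b_1\mapsto b_1+1_C,\\
J_2:&\quad b_2\mapsto b_2+b_11_A,\\
J_3:&\quad b_3\mapsto b_3+b_21_A.
\end{align*}
For $f\in\omega^\omega$ and $i\in\omega$, let $f^{(i)}:T\to T$ apply $f$ to
every entry in row $i$ of a matrix. It fixes the matrices that have no row
$i$. Let $\mathcal G_f$ be the countable set of all the shears
$R^{r,r'}_{f^{(i)}}$, $R^{r,r'}_{\id}$, $P_a$, $L_a$, $J_1$, $J_2$, $J_3$.

Fix a lifting of $\Aut(X,\mu)$. For a measure preserving Borel bijection
$U$, let $U^*$ be the permutation of $X$ that the lifting assigns to the
class of $U$. Then $(VU)^*=V^*U^*$, and $U^*$ is the identity if $U$ is the
identity $\mu$-almost everywhere. Choose a $\mu$-null Borel set $N_f$
outside which $U^*=U$ for all $U\in\mathcal G_f$. We write $\langle
F\rangle$ for the submonoid generated by $F\subseteq\omega^\omega$.

\begin{lemma}\label{key}
Let $F\subseteq\omega^\omega$ be finite and non-empty. Suppose
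$u_i\in\langle F\rangle$ for all $i$, and $u_i$ is the identity for all but
finitely many $i$. Then $\nu_{u,\lambda}(N_f)>0$ for some $f\in F$ and some
$\lambda$.
\end{lemma}

\begin{proof}
Suppose not. We drop the subscript $u$ and write $X_\lambda$ and
$\nu_\lambda$. Call $U$ {\it $\nu$-correct} if $U^*=U$ outside a $\nu$-null
Borel set. By assumption, every member of $\mathcal G=\bigcup_{f\in
F}\mathcal G_f$ is $\nu_\lambda$-correct for every $\lambda$. Observe that
\begin{equation}\label{correct}
\text{if $U$ is $\nu$-correct and $V$ is $U_*\nu$-correct, then $VU$ is
$\nu$-correct.}
\end{equation}

\medskip

{\it Step 1.} There is a composition $\psi$ of maps $f^{(i)}$, $f\in F$,
such that $\psi(\iota[k])=u[k]$ for all $k$. By \eqref{comm}, for distinct
$r,r',r''$ we have
$$
R^{r,r''}_{\psi_2\circ\psi_1}=
\bigl(R^{r,r'}_{\psi_1}R^{r',r''}_{\psi_2}\bigr)^2.
$$
So by induction $R^{0,1}_\psi$ is a product of shears of type $R$ from
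$\mathcal G$. By \eqref{comm} again, $B_a=(R^{0,1}_\psi P_a)^2$ is the shear
$$
B_a:\quad y_k\mapsto y_k+z^1_{u[k+1]}\qquad(k\equiv a).
$$
The shears of types $R$ and $P$ are continuous automorphisms of $X$, and
they map each $X_\lambda$ onto some $X_{\lambda'}$. Hence they permute the
measures $\nu_\lambda$. By \eqref{correct}, $B_a$ is $\nu_\lambda$-correct
for every $\lambda$.

\medskip

{\it Step 2.} By \eqref{comm}, $D_a=(L_aB_a)^2$ is the shear
$$
D_a:\quad y_k\mapsto y_k+x_{u[k]}\,1_{\{y_{k+1}\neq x_{u[k+1]}\}}
\qquad(k\equiv a).
$$
It fixes every point of $X_0$, the subgroup with $\lambda=0$. We claim that
it is $\nu_0$-correct.

The map $B_a$ exchanges $\nu_0$ and $\nu_{\lambda}$, where
$\lambda_k(z)=z^1_{u[k+1]}$ for $k\equiv a$ and $\lambda_k=0$ otherwise. On
both $X_0$ and this $X_\lambda$ we have $y_{k+1}=x_{u[k+1]}$ for all
$k\equiv a$. So on these two subgroups $L_a$ adds to $z^1$ a function of
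$x$ alone, and it does not change the coordinates $z^1_{u[k+1]}$ with
$k\equiv a$. Therefore $L_a$ preserves both $\nu_0$ and $\nu_\lambda$. The
claim follows from \eqref{correct}.

\medskip

{\it Step 3.} Let $E=C\cap D_0(A)\cap D_1(A)$. We claim that $E=X_0\cap A$.
The inclusion $\supseteq$ holds because $D_0$ and $D_1$ fix $X_0$
pointwise. Conversely, take a point of $E$. It satisfies $y_0=x_{u[0]}$.
Suppose $y_k=x_{u[k]}$ but $y_{k+1}\neq x_{u[k+1]}$. Then for $a\equiv k$
the involution $D_a$ changes $y_k$ to $0$, so the point is not in $D_a(A)$,
a contradiction. By induction the point lies in $X_0$, and hence in $A$.
Consequently
$$
\mu(E)=0\qquad\text{and}\qquad
\nu_0(E)\geq1-\sum_k|Q_k|^{-1}=\tfrac12.
$$

\medskip

{\it Step 4.} The shear $J_2'=D_0J_2D_0$ adds $b_11_{D_0(A)}$ to $b_2$, and
$J_3'=D_1J_3D_1$ adds $b_21_{D_1(A)}$ to $b_3$. Two applications of
\eqref{comm} show that
$$
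W=\bigl((J_1J_2')^2J_3'\bigr)^2
$$
adds $1_E$ to $b_3$. The maps $D_0,D_1,J_1,J_2,J_3$ all preserve $\nu_0$
and are $\nu_0$-correct, so $W$ is $\nu_0$-correct. Since $\mu(E)=0$, the
permutation $W^*$ is the identity. But $W$ moves every point of $E$, and
$\nu_0(E)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm (1)$\Rightarrow$(6)}]
Let $e_f$ be the function that Lemma \ref{decode} gives for $N_f$. Then
\begin{equation}\label{top}
\text{every finite $F\neq\emptyset$ contains an $f$ such that $e_f$ guesses
all of $\langle F\rangle$.}
\end{equation}
Otherwise we could choose, for each $f\in F$, a member of $\langle
F\rangle$ that $e_f$ does not guess. List these as $u_0,\dots,u_{n-1}$, and
let $u_i$ be the identity for $i\geq n$. By Lemmas \ref{key} and
\ref{decode}, some $e_f$ with $f\in F$ guesses every $u_i$, which is absurd.

For each finite $F$ define a linear order $\leq_F$ on $F$ by putting an
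element given by \eqref{top} last and ordering the rest recursively. Then
for each $g\in F$, the function $e_g$ guesses all of $\langle\{f\in
F:f\leq_Fg\}\rangle$. Let $\mathcal U$ be an ultrafilter on the set of
finite subsets of $\omega^\omega$ that contains $\{F:f\in F\}$ for every
$f$. Put
$$
f\preceq g\iff\{F: f,g\in F\text{ and }f\leq_Fg\}\in\mathcal U.
$$
This is a linear order on $\omega^\omega$. So the monoids
$M_g=\langle\{f:f\preceq g\}\rangle$ form a chain with union
$\omega^\omega$. A member of $M_g$ is a composition of finitely many
$f_i\preceq g$, and there is a single $F$ with $f_i\leq_Fg$ for all $i$.
Hence $e_g$ guesses it. So each $M_g$ is guessable, and Theorem \ref{main}
is proved.
\end{proof}

{\it Remark.} The category analogue of (2) needs no hypothesis. Let $Y$ be
a non-empty perfect Polish space. Consider the group of bijections of $Y$
which, together with their inverses, are Baire measurable and preserve
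meagre sets, modulo equality on a comeagre set. Represent each element by a
homeomorphism between comeagre sets, and take as arrows the graphs of these
maps and of their inverses. A composition of such maps that represents $1$
is continuous and is the identity on a dense set, so it is the identity on
its domain. Lemma \ref{glue}, with $N$ meagre, now gives a lifting in ZFC.

\section{Liftings and cardinal invariants}

We use the characterizations of Bartoszy\'nski and Miller; see
\cite{bartoszynski} and \cite[\S2.4]{bj}. They state that $\cov(\M)$ is the
least size of a subset of $\omega^\omega$ that is not guessable, and that
$\non(\M)$ is the least size of a set $E\subseteq\omega^\omega$ such that
every function is guessed by a member of $E$.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $H\leq\Aut^*(X,\mu)$ have size at most $\kappa=\cov(\M)$. In the
notation of \S\ref{direct}, list the maps $\sigma_p$, for $g\in H$ and
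$p\in\mathcal P_g$, in a sequence of length $\kappa$. For $\alpha<\kappa$
let $M_\alpha$ be generated by the first $\alpha$ of them and all the
$\sigma_{\id_V}$. Then $|M_\alpha|<\kappa$, so $M_\alpha\tau$ is guessable,
and Lemma \ref{lift} applies.

(b) A chain as in (6) has a cofinal subchain well-ordered in the type of a
regular cardinal $\kappa$. Its members are guessed by $\kappa$ functions,
so $\non(\M)\leq\kappa$. Every set of fewer than $\kappa$ functions is
contained in one member, so $\kappa\leq\cov(\M)$.

The Borel Conjecture says that every set of reals of strong measure zero is
countable. Together with (5) it would make $\R$ the union of a chain of
countable sets, and this implies CH. But CH refutes the Borel Conjecture,
since Luzin sets have strong measure zero.

(c) Let $\mathcal N$ be the null ideal. All the invariants in Cicho\'n's
diagram are uncountable and at most $\cof(\mathcal N)$; see \cite{bj} for
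this and for the forcing facts used below.

Start from a model of $\cc=\aleph_2$ and iterate amoeba forcing $\omega_1$
times with finite support. In the extension $\cof(\mathcal N)=\aleph_1$ and
$\cc=\aleph_2$. The sets $\omega^\omega\cap V_\alpha$, where $V_\alpha$ is
the model at stage $\alpha<\omega_1$, form a chain of monoids with union
$\omega^\omega$. Each is guessed by a Cohen real added at a later limit
stage. So (6) holds.

In the iterated Sacks model $\cof(\mathcal N)=\aleph_1$ and
$\cc=\aleph_2$, and every set of $\cc$ reals has $[0,1]$ as a uniformly
continuous image \cite{cp}. Thus sets of reals of strong measure zero have
size at most $\aleph_1$. A chain of them with union $\R$ would have
cofinality $\aleph_2$. Then every set of $\aleph_1$ reals would be null,
contradicting $\cof(\mathcal N)=\aleph_1$. So (5) fails.
\end{proof}

\section{A Borel lifting of bounded rank from CH}

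Call a family of Borel subsets of a standard Borel space $Y$ {\it bounded}
if its members are all sections of one Borel subset of $2^\omega\times Y$.
Likewise, a family of maps $Y\to Y$ is bounded if its members are all
sections of one Borel map $2^\omega\times Y\to Y$. Partial maps are
extended by the identity. By the existence of universal sets
\cite[22.3]{kechris}, boundedness means that the Borel ranks, in any
compatible Polish topology, are bounded below $\omega_1$. So boundedness is
preserved when we take complements, countable unions, preimages,
compositions and definitions by countably many cases. A union of countably
many bounded families is bounded.

To prove Theorem \ref{bounded} we may enlarge $H$ so that $|H|=\aleph_1$.
Write $H=\bigcup_{\alpha<\omega_1}H_\alpha$ as a strictly increasing
continuous union of countable subgroups, with $H_0=\{1\}$.

\medskip

{\it Definition.} A {\it tower} on a standard Borel space $Y$ consists of
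Borel sets $Y_\alpha\subseteq Y$ and actions of $H_\alpha$ on $Y_\alpha$,
for $\alpha<\omega_1$, such that
\begin{enumerate}[(i)]
\item $Y_0=Y$, the sets $Y_\alpha$ decrease, and
$Y_\delta=\bigcap_{\alpha<\delta}Y_\alpha$ for limit $\delta$;
\item for $\alpha<\beta$, the two actions of $H_\alpha$ agree on $Y_\beta$;
\item the sets $Y_\alpha$, and the maps by which the group elements act,
form bounded families.
\end{enumerate}

\begin{lemma}\label{tower}
Given a tower on $Y$, there is a tower on a standard Borel space $Y'$,
containing $Y$ as a Borel subset, such that for every $\beta$ we have
$Y\subseteq Y'_\beta$ and the action of $H_\beta$ on $Y'_\beta$ extends its
action on $Y_\beta$.
\end{lemma}

\begin{proof}
Fix a Borel map $\Phi:2^\omega\times Y\to Y$ and distinct points
$c_g\in2^\omega$, $g\in H$, such that $\Phi(c_g,y)=gy$ whenever $g\in
H_\alpha$ and $y\in Y_\alpha$. The layer
$\Lambda_\alpha=Y_\alpha\setminus Y_{\alpha+1}$ is $H_\alpha$-invariant. We
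shall induce this action up to $H$, and place the induced actions inside
one standard Borel space.

A {\it chart} $s$ consists of a group $G_s$ whose underlying set is a
subset of $\omega$, subgroups $K_s\leq D_s\leq G_s$, and an injection
$c_s:D_s\to2^\omega$ with $c_s(1)=c_1$. The charts form a standard Borel
space. For $k\in K_s$ write $ky=\Phi(c_s(k),y)$. Let $Y(s)$ be the set of
$y\in Y$ such that $1y=y$ and $k(k'y)=(kk')y$ for all $k,k'\in K_s$. This
set is invariant under these maps, so $K_s$ acts on it.

Let $Z$ be the set of classes $[s,a,y]$, where $a\in G_s\setminus D_s$ and
$y\in Y(s)$, under the identifications $[s,ak,y]=[s,a,ky]$ for $k\in K_s$.
Each class has a unique representative in which $a$ is the least integer in
$aK_s$. This makes $Z$ a standard Borel space. Put $Y'=Y\sqcup Z$.

For $\alpha\leq\gamma<\omega_1$ fix a chart $s=s_{\alpha\gamma}$ and an
identification of $(G_s,D_s,K_s,c_s)$ with
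$(H_{\gamma+1},H_\gamma,H_\alpha,g\mapsto c_g)$. Different pairs give
different charts. For $y\in\Lambda_\alpha$ and $g\in H$ put
$$
\langle g,y\rangle=\begin{cases}
gy&\text{if }g\in H_\alpha,\\
[s_{\alpha\gamma},g,y]&\text{if }g\in H_{\gamma+1}\setminus H_\gamma,\
\gamma\geq\alpha.
\end{cases}
$$
The only coincidences among these points are $\langle gk,y\rangle=\langle
g,ky\rangle$ for $k\in H_\alpha$.

Call a chart $s$ {\it $\beta$-good} if there is a homomorphism
$j_s:H_\beta\to D_s$ with $c_s(j_s(g))=c_g$ for all $g\in H_\beta$. Such a
$j_s$ is unique, and $s_{\alpha\gamma}$ is $\beta$-good exactly when
$\beta\leq\gamma$. Let $Y'_\beta$ be the union of the following three
disjoint sets, on which $k\in H_\beta$ acts as indicated:
\begin{enumerate}[(I)]
\item $Y_\beta$, with the given action;
\item the points $\langle g,y\rangle$ with $g\in H_\beta$,
$y\in\Lambda_\alpha$ and $\alpha<\beta$, with
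$k\langle g,y\rangle=\langle kg,y\rangle$;
\item the points $[s,a,y]$ with $s$ $\beta$-good, with
$k[s,a,y]=[s,j_s(k)a,y]$.
\end{enumerate}
Then $Y'_0=Y'$, and $Y=Y_\beta\cup\bigcup_{\alpha<\beta}\Lambda_\alpha
\subseteq Y'_\beta$.

Let $\beta<\beta'$. Points of type (I) or (III) for $\beta'$ have the same
type for $\beta$. A point of type (II) for $\beta'$ is either in some
$\Lambda_\alpha$ or has a chart $s_{\alpha\gamma}$. In the first case its
type for $\beta$ is (I) if $\beta\leq\alpha$, and (II) otherwise. In the
second case its type is (III) if $\beta\leq\gamma$, and (II) otherwise. In
every case the two actions of $H_\beta$ agree. Next let $\delta$ be a limit
ordinal, and consider a point of $Z$ that lies in $Y'_\beta$ for all
$\beta<\delta$. Either it has type (II) for some $\beta<\delta$, or its
chart is $\beta$-good for all $\beta<\delta$. In both cases it lies in
$Y'_\delta$.

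It remains to check boundedness. Part (I) is bounded by hypothesis. Part
(II) is a countable union of copies of layers $\Lambda_\alpha$, each given
by a fixed chart and coset representative or lying in $Y$. A group element
maps each copy to another one by $y\mapsto\Phi(c_g,y)$ for some $g\in
H_\alpha$. Part (III) and the action on it are given by one Borel
definition, whose parameters are an enumeration of $(c_g)_{g\in H_\beta}$
and the multiplication table of $H_\beta$. So all three parts are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
We may take $X=2^\omega$. Each $g\in H$ agrees almost everywhere with a map
$\hat g:X\to X$ of Baire class $2$, and we take $\hat 1=\id$. The sets
$$
X_\alpha=\{x\in X:\hat g(\hat k(x))=\widehat{gk}(x)
\text{ for all }g,k\in H_\alpha\}
$$
are conull, and the maps $\hat g$ define an action of $H_\alpha$ on
$X_\alpha$. This is a tower on $X$.

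Applying Lemma \ref{tower} repeatedly, we get towers on spaces
$X=Y^0\subseteq Y^1\subseteq\cdots$. Their union $Y^\infty$ is a standard
Borel space. For each $\beta$ it is the increasing union of the
$H_\beta$-spaces $Y^n_\beta$, because $Y^n\subseteq Y^{n+1}_\beta$. These
actions are compatible as $\beta$ varies. So $H$ acts on $Y^\infty$ by a
bounded family of Borel maps, and each $g$ acts as $\hat g$ on a conull
subset of $X$.

Finally, let $N\subseteq X$ be an uncountable Borel null set. There is a
Borel isomorphism $Y^\infty\to X$ that is the identity on $X\setminus N$.
Transferring the action along it gives the required lifting.
\end{proof}

\section{Open problems}

We have no counterpart of Theorem \ref{main} for Borel liftings. The proof
of Theorem \ref{bounded} depends on the groups $H_\alpha$ being countable,
and it leaves open the first part of \cite[Problem 4.6]{tornquist}.

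\begin{problem}
If $\Aut(X,\mu)$ has a Borel lifting, must CH hold? What if the lifting has
bounded rank?
\end{problem}

The monoids in (6) are only required to be closed under composition. In the
models of (6) given above they can be taken to have much stronger closure
properties.

\begin{problem}
Does (6) imply that $\omega^\omega$ is the union of a chain of guessable
Turing ideals?
\end{problem}

The argument of \S\ref{converse} uses commutators of unbounded depth. This
suggests looking for algebraic hypotheses under which no set theory is
needed.

\begin{problem}
Is it provable in ZFC that every near-action of an abelian group has a
spatial model?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ap} N. Avraham-Re'em and G. Peterzil, \emph{Wasserstein stability
and the nonsingular Borel lifting problem}, arXiv:2606.03721 (2026).

\bibitem{brz} T. Banakh, D. Repov\v s and L. Zdomskyy, \emph{On the length
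of chains of proper subgroups covering a topological group},
arXiv:1011.1031.

\bibitem{bartoszynski} T. Bartoszy\'nski, \emph{Combinatorial aspects of
measure and category}, Fund. Math. \textbf{127} (1987), 225--239.

\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Set theory: on the
structure of the real line}, A K Peters, 1995.

\bibitem{bs} T. Bartoszy\'nski and S. Shelah, \emph{Closed measure zero
sets}, Ann. Pure Appl. Logic \textbf{58} (1992), 93--110.

\bibitem{bc} M. Ben-Or and R. Cleve, \emph{Computing algebraic formulas
using a constant number of registers}, SIAM J. Comput. \textbf{21} (1992),
54--58.

\bibitem{cp} K. Ciesielski and J. Pawlikowski, \emph{Covering Property
Axiom $\mathrm{CPA}_{\mathrm{cube}}$ and its consequences}, Fund. Math.
\textbf{176} (2003), 63--75.

\bibitem{gtw} E. Glasner, B. Tsirelson and B. Weiss, \emph{The automorphism
group of the Gaussian measure cannot act pointwise}, Israel J. Math.
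\textbf{148} (2005), 305--329.

\bibitem{hastad} J. H\aa stad, \emph{Some optimal inapproximability
results}, J. ACM \textbf{48} (2001), 798--859.

\bibitem{hz} M. Hru\v s\'ak and O. Zindulka, \emph{Strong measure zero in
Polish groups}, arXiv:1911.03832.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{kl} J. Kellendonk and M. V. Lawson, \emph{Partial actions of
groups}, Internat. J. Algebra Comput. \textbf{14} (2004), 87--114.

\bibitem{ks} A. Kwiatkowska and S. Solecki, \emph{Spatial models of Boolean
actions and groups of isometries}, Ergodic Theory Dynam. Systems
\textbf{31} (2011), 405--421.

\bibitem{mackey} G. W. Mackey, \emph{Point realizations of transformation
groups}, Illinois J. Math. \textbf{6} (1962), 327--335.

\bibitem{mn} H. D. Macpherson and P. M. Neumann, \emph{Subgroups of
infinite symmetric groups}, J. London Math. Soc. (2) \textbf{42} (1990),
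64--84.

\bibitem{vn} J. von Neumann, \emph{Algebraische Repr\"asentanten der
Funktionen ``bis auf eine Menge vom Ma\ss e Null''}, J. Reine Angew. Math.
\textbf{165} (1931), 109--115.

\bibitem{pawlikowski} J. Pawlikowski, \emph{A characterization of strong
measure zero sets}, Israel J. Math. \textbf{93} (1996), 171--183.

\bibitem{shelah} S. Shelah, \emph{Lifting problem of the measure algebra},
Israel J. Math. \textbf{45} (1983), 90--96.

\bibitem{tornquist} A. T\"ornquist, \emph{On the pointwise implementation
of near-actions}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4929--4944;
arXiv:0909.3869.

\end{thebibliography}

\end{document}
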